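\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\db}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\CO}{\mathbb C}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\re}{\operatorname{Re}}

\title{A Direct $L^2$ Approach to the Higher Cohomology\\ of K\"ahler Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wu's theorem that quantization commutes with
reduction in each cohomological degree for torus actions on possibly
non-compact K\"ahler manifolds. Completing a square in Nakano's identity gives
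a global estimate for invariant forms, and with it we solve the $\db$-equation
with supports away from the zero level of the moment map. No stratification,
spectral sequence or eigenvalue asymptotics is needed. The argument applies to
any compact connected group with a proper moment map. It also yields Wu's
theorem on symplectic cuts, without its extra freeness hypothesis.
\end{abstract}

\section{Introduction}

Let a compact connected Lie group $K$ act holomorphically on a K\"ahler
manifold $(X,\omega)$ and on a prequantum line bundle $L$, with moment map
$\mu\colon X\to\mathfrak k^*$. If the action on $Z=\mu^{-1}(0)$ is free, then
$X_0=Z/K$ is a K\"ahler manifold with prequantum line bundle $L_0=(L|_Z)/K$.
The subject of this note is the isomorphism
\begin{equation}\label{main}
H^k(X,\OO(L))^K\cong H^k(X_0,\OO(L_0))\qquad(k\ge0).
\end{equation}

For compact $X$, the case $k=0$ is due to Guillemin and Sternberg \cite{GS}.
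The equality of Euler characteristics holds for symplectic manifolds as well;
see \cite{Me,TZ}, and \cite{MZ} for proper moment maps. The individual higher
groups were treated in the compact case by Teleman \cite{T}, Braverman
\cite{B1} and Zhang \cite{Z}. Wu \cite{Wu} proved \eqref{main} for a complex
torus acting on a possibly non-compact $X$. He assumed that some component of
$\mu$ is proper and not surjective, and that the fixed-point set is non-empty
with finitely many components. More recently, Braverman \cite{B2} obtained an
analogue for a regularized $L^2$ cohomology, when $X$ is complete, $\mu$ is
proper and $|\mu|^2$ has compact critical set.

These proofs are of two kinds. Teleman and Wu decompose $X$ into Kirwan--Ness
or Bia\l ynicki-Birula strata, find the weights in the cohomology supported on
each stratum, and assemble the results by a spectral sequence (see \cite{Wu2}
for the one used by Wu, and \cite{HL} for a derived version of Teleman's
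argument). Braverman and Zhang start from the Witten deformation of Tian and
Zhang \cite{TZ}. That route needs local estimates at the critical points of
$|\mu|^2$, the Bismut--Lebeau analysis of small eigenvalues near $Z$, and a
further argument showing that the small eigenvalues are zero.

The proof given here uses neither method. It rests on the inequality
\begin{equation}\label{intro}
\|\db u\|_F^2+\|\db_F^*u\|_F^2\ \ge\
\int_X\bigl(4\rho F'(\rho)-\dim_\CO X\bigr)\,|u|^2e^{-2F(\rho)},
\qquad \rho=\tfrac12|\mu|^2,
\end{equation}
valid for compactly supported invariant forms $u$ and convex non-decreasing
$F$; the norms and the adjoint are taken with the weight $e^{-2F(\rho)}$. The
right side contains the value of $\rho$ but none of its derivatives. Critical
points, and in particular fixed points, therefore never have to be examined.
From \eqref{intro} and a linear ordinary differential equation we deduce that
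the complex of invariant forms vanishing near $Z$ is exact. Then \eqref{main}
follows from the Dolbeault lemma near the orbits in $Z$.

The only hypothesis at infinity is that $\mu$ be proper, which is weaker than
Wu's. The group is treated all at once, without cutting or reduction in stages.
Apart from the construction of K\"ahler quotients, we quote only textbook facts
about $\db$ and sheaves, none of which involves a group action.

Section 2 contains the estimate and the solution of the $\db$-equation. In
section 3 we deduce \eqref{main} and then the results of \cite{Wu} on
symplectic cuts.

\section{The $\db$-equation away from the zero level}

We begin with notation. Let $(X,\omega)$ be a K\"ahler manifold of complex
dimension $n$. Its metric $\omega(\cdot,J\cdot)$ need not be complete. Let $L$
be a Hermitian holomorphic line bundle whose Chern connection
$\nabla=\nabla'+\db$ has curvature $\omega/\ii$. A compact connected group $K$
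acts holomorphically on $X$ and $L$, preserving the metrics. As usual, the
moment map and the lifted action are related by Kostant's formula:
$\xi\in\mathfrak k$ acts on $L$-valued forms by
\begin{equation}\label{kostant}
-(\nabla\iota_{\xi_X}+\iota_{\xi_X}\nabla)+\ii\,\langle\mu,\xi\rangle .
\end{equation}
Here $\xi_X$ is the vector field generated by $\xi$, and
$\grad\langle\mu,\xi\rangle=J\xi_X$.

\begin{assump}\label{proper}
The moment map $\mu\colon X\to\mathfrak k^*$ is proper.
\end{assump}

Fix an invariant inner product on $\mathfrak k$ and an orthonormal basis
$(\xi_j)$. Put
\[
\mu_j=\langle\mu,\xi_j\rangle,\quad V_j=\grad\mu_j,\quad
\rho=\tfrac12\sum_j\mu_j^2,\quad V=\grad\rho=\sum_j\mu_jV_j .
\]
The function $\rho$ is proper. Its zero set $Z$ may be singular or empty.

Let $A^k$ be the space of smooth $L$-valued $(0,k)$-forms, with $A^{-1}=0$. For
a real vector field $W$ with parts $W'$, $W''$ of types $(1,0)$, $(0,1)$,
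define two operators on $A^k$:
\[
P_W=\db\,\iota_W+\iota_W\db,\qquad R_W=\iota_{W'}\nabla'.
\]
The first commutes with $\db$. For a real function $f$, the adjoint of
$\db f\wedge$ on $A^*$ is $\iota_{\grad f}$, and the Leibniz rule gives
\begin{gather}
P_{fW}=fP_W+\db f\wedge\iota_W,\qquad R_{fW}=fR_W,\label{leib1}\\
(P_W+R_W)(fu)=f\,(P_W+R_W)u+(Wf)\,u.\label{leib2}
\end{gather}
We have $(\xi_j)_X=\ii\,(V_j''-V_j')$. If $u\in A^k$ is invariant, the
$(0,k)$-part of \eqref{kostant} therefore reads $(P_{V_j}-R_{V_j})u=\mu_ju$.
By \eqref{leib1},
\begin{equation}\label{key}
(P_V-R_V)u=(2\rho+N)u,\qquad\text{where } N=\sum_j\db\mu_j\wedge\iota_{V_j}.
\end{equation}
The endomorphism $N$ is $K$-invariant, being independent of the orthonormal
basis. It is non-negative, since $\langle Nu,u\rangle=\sum_j|\iota_{V_j}u|^2$.

For a smooth function $F\colon[0,\infty)\to\mathbb R$, set
$\|u\|_F^2=\int_X|u|^2e^{-2F(\rho)}$, and let $\db^*_F$ be the corresponding
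formal adjoint of $\db$. We drop the subscript when $F=0$.

\begin{lemma}\label{EST}
If $F'\ge0$ and $F''\ge0$, then every compactly supported invariant $u\in A^k$
satisfies
\[
\|\db u\|_F^2+\|\db_F^*u\|_F^2\ge
\int_X\bigl(4\rho F'(\rho)-n\bigr)|u|^2e^{-2F(\rho)}.
\]
\end{lemma}

\begin{proof}
Put $\varphi=F(\rho)$, $W=\grad\varphi=F'(\rho)V$ and $w=e^{-\varphi}u$. The
left side equals
\[
Q=\|\db w+\db\varphi\wedge w\|^2+\|\db^*w+\iota_Ww\|^2 .
\]
We subtract the square $S=\|\nabla'w+\partial\varphi\wedge w\|^2$ and expand.
Nakano's identity $\Delta''=\Delta'+[\ii\,\nabla^2,\Lambda]$
\cite[Ch.~VII, \S1]{D}, for curvature $\omega/\ii$ and type $(0,k)$, gives
\[
\|\db w\|^2+\|\db^*w\|^2=\|\nabla'w\|^2+(k-n)\|w\|^2 .
\]
The terms quadratic in $d\varphi$ cancel, because $w$ has type $(0,k)$:
\[
|\db\varphi\wedge w|^2+|\iota_Ww|^2=\tfrac12|d\varphi|^2|w|^2
=|\partial\varphi\wedge w|^2 .
\]
The cross terms are $2\re(P_Ww,w)$ in $Q$ and $2\re(R_Ww,w)$ in $S$. Hence
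\[
Q-S=(k-n)\|w\|^2+2\re\bigl((P_W-R_W)w,w\bigr).
\]
By \eqref{leib1} and \eqref{key}, at each point
\[
\langle(P_W-R_W)w,w\rangle
=F'(\rho)\bigl(2\rho|w|^2+\langle Nw,w\rangle\bigr)+F''(\rho)|\iota_Vw|^2
\ge2\rho F'(\rho)|w|^2 .\qedhere
\]
\end{proof}

Next we push the support of a closed form across an interval of regular values.
This is Cartan's homotopy argument; what matters is that the constant does not
depend on the weight.

\begin{lemma}\label{PUSH}
Let $0<a<c<b$, and suppose $\rho$ has no critical value in $[a,b]$. There is
$C>0$ with the following property. If $u\in A^k$ is invariant, $\db$-closed and
zero on $\{\rho\le a\}$, then there is a compactly supported invariant
$v\in A^{k-1}$, zero on $\{\rho\le a\}$, such that $u-\db v$ is zero on
$\{\rho\le c\}$ and
\[
\|v\|_F\le C\|u\|_F,\qquad\|u-\db v\|_F\le C\|u\|_F
\]
for every non-decreasing $F$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the compact manifold $\rho^{-1}(a)$. For some open interval
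$I\supset[a,b]$, the flow of $V/|V|^2$ identifies $\rho^{-1}(I)$ with
$\Sigma\times I$, and $\rho$ with the second coordinate $t$. If $\Sigma$ is
empty, take $v=0$.

By \eqref{leib2}, the invariant operator $M=P_V+R_V+2\rho+N$ is a first order
ordinary differential operator along the lines $\{y\}\times I$, with leading
term $|V|^2\partial_t$. So the equation
\[
Mw=2\iota_Vu,\qquad w=0\ \text{ on }\{\rho\le a\},
\]
has a unique smooth solution $w$ on $\{\rho<\sup I\}$. By uniqueness, $w$ is
invariant. On invariant forms $M=2P_V$, by \eqref{key}. Thus
\[
M(\db w-u)=\db(Mw-2\iota_Vu)=0,
\]
and uniqueness gives $\db w=u$.

By Gronwall's inequality, $|w(y,t)|^2\le C_1\int_a^t|u(y,s)|^2ds$ for
$t\in[a,b]$, with $C_1$ independent of $u$. Multiply by $e^{-2F(t)}$, which is
at most $e^{-2F(s)}$, and integrate over $\Sigma\times[a,b]$. We get
\[
\int_{\{\rho\le b\}}|w|^2e^{-2F(\rho)}\le C_2\|u\|_F^2,
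\]
with $C_2$ independent of $u$ and $F$. Fix a smooth invariant
$\chi\colon X\to[0,1]$, equal to $1$ on $\{\rho\le c\}$ and supported in
$\{\rho<b\}$. Then $v=\chi w$ has the required properties, since
$u-\db v=(1-\chi)u-\db\chi\wedge w$.
\end{proof}

The two lemmas combine to give the main result of this section.

\begin{thm}\label{SOLVE}
Under Assumption \ref{proper}, let $\alpha\in A^k$ be invariant, $\db$-closed
and zero near $Z$. Then $\alpha=\db\beta$ for an invariant $\beta\in A^{k-1}$
which is zero near $Z$.
\end{thm}

\begin{proof}
1. \emph{The weight.} As $\rho$ is proper, $\alpha$ vanishes on
$\{\rho\le\epsilon\}$ for some $\epsilon>0$, and the set of critical values of
$\rho$ is closed. By Sard's theorem we can take $0<a<c<b<\epsilon$ and $C$ as
in Lemma \ref{PUSH}. Put $Y=\{\rho>a\}$.

Choose invariant functions $\chi_j\ge0$ in $C_c^\infty(Y)$, $j\ge1$, with no
common zero in $Y$, and scale them so that $\chi_j+|d\chi_j|\le2^{-j}$. The
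sums $g_m=\chi_1+\dots+\chi_m$ satisfy $g_m\le1$ and $|dg_m|\le1$, and they
increase to a continuous function $g>0$ on $Y$. Now fix $F$, with $F(0)=0$ and
$F',F''\ge0$, such that $\|\alpha\|_F<\infty$ and
\begin{equation}\label{weight}
4\rho F'(\rho)-n\ge0\ \text{ on }Y,\qquad
\bigl(4\rho F'(\rho)-n\bigr)g^2\ge4C^2\ \text{ on }\{\rho\ge c\}.
\end{equation}
This is possible: since $\rho$ is proper, all three conditions hold as soon as
$F'$ exceeds a certain locally bounded function on $[0,\infty)$.

\smallskip\noindent
2. \emph{The operator.} Among the smooth invariant forms that vanish on
$\{\rho\le a\}$, let $E_1$ consist of the compactly supported ones of degree
$k-1$, and $E_2$ of the $\db$-closed ones of degree $k$ with finite norm
$\|\cdot\|_F$. Let $H_1$, $H_2$ be their completions in this norm. Let $D$ be
the closure of $\db\colon E_1\to E_2$, a densely defined operator from $H_1$ to
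$H_2$. We claim that
\begin{equation}\label{apriori}
\|u\|_F\le2(C+1)\|D^*u\|_F\qquad\text{for all }u\in\operatorname{Dom}D^*.
\end{equation}

Let $u_c$ be $u$ times the characteristic function of $\{\rho\ge c\}$. For
$h\in E_2$, take the form $v\in E_1$ that Lemma \ref{PUSH} assigns to $h$. Then
\[
|(u,h)_F|=|(D^*u,v)_F+(u_c,h-\db v)_F|
\le C\bigl(\|D^*u\|_F+\|u_c\|_F\bigr)\|h\|_F .
\]
Since $E_2$ is dense in $H_2$,
\begin{equation}\label{first}
\|u\|_F\le C\|D^*u\|_F+C\|u_c\|_F .
\end{equation}

On $Y$ we have $\db u=0$ and $\db^*_Fu=D^*u$ as distributions. (Both $u$ and
$D^*u$ are invariant, so it suffices to test the second equation on invariant
forms compactly supported in $Y$, and these lie in $E_1$.) As $\db+\db_F^*$ is
elliptic, the first derivatives of $u$ are locally square integrable on $Y$.
By smoothing and averaging, Lemma \ref{EST} then applies to $g_mu$, and gives
\begin{align*}
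\int_Y\bigl(4\rho F'(\rho)-n\bigr)g_m^2|u|^2e^{-2F(\rho)}
&\le\|\db g_m\wedge u\|_F^2+\|g_mD^*u-\iota_{\grad g_m}u\|_F^2\\
&\le\|u\|_F^2+2\|D^*u\|_F^2 .
\end{align*}
In the last step we used
$|\db g_m\wedge u|^2+|\iota_{\grad g_m}u|^2\le\frac12|u|^2$. Letting
$m\to\infty$ and using \eqref{weight}, we obtain
$4C^2\|u_c\|_F^2\le\|u\|_F^2+2\|D^*u\|_F^2$. Hence
\[
C\|u_c\|_F\le\tfrac12\|u\|_F+\|D^*u\|_F ,
\]
which together with \eqref{first} proves \eqref{apriori}.

\smallskip\noindent
3. \emph{The solution.} A closed, densely defined operator between Hilbert
spaces is surjective if its adjoint is bounded below \cite[Lemma 4.1.1]{H}.
So $\alpha=\db\beta$ on $X$ for a current $\beta\in H_1$, which is supported in
$\{\rho\ge a\}$. Smooth forms and currents are both fine resolutions of
$\OO(L)$. They therefore compute the same cohomology with supports in the
paracompactifying family of closed sets disjoint from $Z$
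\cite[Ch.~II, \S4]{G}. Thus $\beta$ can be replaced by a smooth solution which
is zero near $Z$, and we average this over $K$.
\end{proof}

\begin{rmk}
1. Deforming $\db$ by $|\mu|^2$ is the idea of Tian and Zhang \cite{TZ}, and
rapidly growing functions of $|\mu|^2$ are used by Braverman \cite{B2}. For a
circle action and a weight linear in $\mu$, exact identities comparing deformed
Laplacians go back to Witten \cite{W}; see Mathai and Wu \cite[\S2]{MW}. Lemma
\ref{EST} is a non-linear relative of those identities. The point added here is
that the terms created by the non-linearity, $F'N$ and
$F''\,\db\rho\wedge\iota_V$, are non-negative and can be discarded.

\noindent
2. Passing from a weighted estimate to solvability, and absorbing cut-off
errors into a convex weight, is the method of Andreotti and Vesentini \cite{AV}
and H\"ormander \cite[Ch.~IV]{H}.
\end{rmk}

\section{Applications to K\"ahler quotients and symplectic cuts}

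Let $\pi\colon X\to X/K$ be the projection. Restricting the sheaf
$U\mapsto H^0(\pi^{-1}U,\OO(L))^K$ to the closed subset $X_0=Z/K$ of $X/K$, we
get a sheaf $\LL$. Its stalks are the germs of invariant holomorphic sections
along the orbits in $Z$. Sheaves of invariant sections are the usual substitute
for $\OO(L_0)$ on a singular quotient \cite{S,T}.

\begin{thm}\label{LOCAL}
Under Assumption \ref{proper}, restriction to $Z$ induces an isomorphism
$H^k(X,\OO(L))^K\cong H^k(X_0,\LL)$ for every $k\ge0$.
\end{thm}

\begin{proof}
By averaging, the left side is the cohomology of $((A^*)^K,\db)$. Define
sheaves $\mathcal A^k$ on $X_0$ in the same way as $\LL$, using smooth
$L$-valued $(0,k)$-forms. Invariant partitions of unity show that they are
fine. Their global sections are the germs of invariant forms along $Z$. So the
restriction $(A^*)^K\to\Gamma(X_0,\mathcal A^*)$ is surjective, and its kernel
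is exact by Theorem \ref{SOLVE}. It remains to see that $\mathcal A^*$ is a
resolution of $\LL$.

Let $O\subset Z$ be an orbit. Since $\mu$ vanishes on $O$, so does
$\omega(\xi_X,\eta_X)=\eta_X\langle\mu,\xi\rangle$. Thus $J(TO)$ is orthogonal
to $TO$. Let $\delta$ be the squared distance from $O$. At points of $O$,
\[
\operatorname{Hess}\delta(e,e)+\operatorname{Hess}\delta(Je,Je)
=2|e^\perp|^2+2|(Je)^\perp|^2>0\qquad(e\ne0),
\]
where $\perp$ denotes the component normal to $O$. So $\delta$ is strictly
plurisubharmonic near $O$, and each small invariant tube $\{\delta<\epsilon\}$
has the strictly plurisubharmonic exhaustion $1/(\epsilon-\delta)$. A manifold
with such an exhaustion is Stein, and on it every $\db$-closed $(0,k)$-form
with $k\ge1$ and values in a holomorphic bundle is $\db$-exact \cite[Ch.~V]{H}.
If the form is invariant, averaging gives an invariant primitive.
\end{proof}

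The next lemma restates the construction of the holomorphic structures on $X_0$
and $L_0$ \cite{GS}. It does not require Assumption \ref{proper}.

\begin{lemma}\label{FREE}
If $K$ acts freely on $Z$, then restriction to $Z$ identifies $\LL$ with
$\OO(L_0)$.
\end{lemma}

\begin{proof}
For $z\in Z$, let $B=T_zZ\cap J(T_zZ)$. Then
$T_zZ=B\oplus\mathfrak k\cdot z$ and $T_zX=T_zZ\oplus J(\mathfrak k\cdot z)$.
The holomorphic structures of $X_0$ and $L_0$ are defined by $\db$ along
$B\cong T_{[z]}X_0$. Hence invariant holomorphic functions and sections
restrict to holomorphic ones on $X_0$.

Take a small holomorphic polydisc $\Delta$ through $z$ with tangent space $B$,
and a small connected $K$-invariant neighbourhood $U$ of $K$ in its
complexification. The action continues to a holomorphic map
$U\times\Delta\to X$, under which $L$ pulls back to $U\times L|_\Delta$. Along
$K\times\{z\}$ this map is injective with invertible differential, so after
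shrinking it is an open embedding. Invariant holomorphic sections on
$U\times\Delta$ are constant along $U$. Therefore $\LL_{[z]}$ is the space of
germs at $z$ of holomorphic sections of $L|_\Delta$. Finally, the projection to
$\Delta$ induces a holomorphic map from a neighbourhood of $[z]$ in $X_0$ to
$\Delta$. Its differential at $[z]$ is the identity of $B$, and it pulls
$L|_\Delta$ back to $L_0$.
\end{proof}

We can now prove \eqref{main}. The last assertion below contains
\cite[Corollary 3.3]{Wu}.

\begin{cor}\label{HIGHER}
If $\mu$ is proper and $K$ acts freely on $\mu^{-1}(0)$, then \eqref{main}
holds for every $k\ge0$. In particular, let $K$ be the maximal compact subgroup
of a complex torus $T$ acting holomorphically on $X$ and $L$. If some component
$\langle\mu,\xi\rangle$ is proper and $K$ acts freely on $\mu^{-1}(0)$, then
\[
H^k(X,\OO(L))^T\cong H^k(X_0,\OO(L_0))\qquad(k\ge0).
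\]
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{LOCAL} and Lemma \ref{FREE}. If a
component of $\mu$ is proper, so is $\mu$. It remains to note that
$K$-invariant classes are $T$-invariant. By Cartan's formula, the Lie
derivative of a closed $K$-invariant $u\in A^k$ along the lifted flow of
$J\eta_X$, $\eta\in\mathfrak k$, is $-2\ii\,\db\iota_{\eta_X}u$. Integrating in
time shows that this flow fixes the class of $u$.
\end{proof}

\begin{rmk}
The conventions of section 2 impose nothing beyond those of \cite{Wu}.
Averaging the logarithm of the metric on $L$ makes it invariant without
changing its curvature. Formula \eqref{kostant} then holds up to a constant
added to $\mu$. The normalization in \cite{Wu}, that $\mu$ equal the weight of
$L$ at the fixed points, makes this constant zero.
\end{rmk}

\begin{ex}
On the annulus $\Omega=\{e^{-1}<|w|<e\}$, give the trivial bundle the metric
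$e^{-\psi(\log|w|)}$, where $\psi''(t)=1/(1-t^2)$. Its curvature defines an
incomplete K\"ahler metric, for which rotation has the proper moment map
$-\psi'(\log|w|)/2$. Let $X$ be the product of $\Omega$ and a compact Riemann
surface of genus at least two, the latter prequantized by its canonical bundle.
There are no fixed points, and the circle action does not extend to
$\CO^\times$. Corollary \ref{HIGHER} still applies, and gives
$H^1(X,\OO(L))^{S^1}\cong\CO$.
\end{ex}

We turn to Lerman's symplectic cuts \cite{L}. Let $K=S^1$ act freely on $Z$,
with $\mu$ proper. Give $\CO$ its standard K\"ahler form and the trivial bundle
with metric $e^{-|w|^2/2}$. The cuts $(X_\pm,L_\pm)$ are the K\"ahler quotients
of $X\times\CO$ by the diagonal actions $t\cdot(x,w)=(tx,t^{\pm1}w)$:
\[
X_\pm=\{(x,w)\mid\mu(x)=\pm|w|^2/2\}/S^1 .
\]
The action on the factor $X$ descends to $(X_\pm,L_\pm)$, with the proper
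moment map $[x,w]\mapsto\mu(x)$. A subscript $\lambda\in\mathbb Z$ will denote
the subspace of weight $\lambda$.

\begin{thm}\label{CUTS}
For every $k\ge0$ and either sign,
\begin{enumerate}
\item $H^k(X_\pm,\OO(L_\pm))_\lambda=0$ if $\pm\lambda<0$;
\item $H^k(X_\pm,\OO(L_\pm))_\lambda\cong H^k(X,\OO(L))_\lambda$ if
$\pm\lambda\ge0$;
\item $H^k(X_\pm,\OO(L_\pm))^{S^1}\cong H^k(X_0,\OO(L_0))$.
\end{enumerate}
\end{thm}

\begin{proof}
Multiplying the action on $L$ by the character $t^{-\lambda}$ replaces $\mu$ by
$\mu-\lambda$. By Theorem \ref{LOCAL}, $H^k(X,\OO(L))_\lambda$ is therefore the
cohomology of $\mu^{-1}(\lambda)/S^1$ with coefficients in the sheaf of germs
of holomorphic sections of weight $\lambda$. The same holds for $X_\pm$.

\smallskip\noindent
1. If $\pm\lambda<0$, the level $\lambda$ in $X_\pm$ is empty.

\smallskip\noindent
2. Let $m=\pm\lambda\ge0$. The quotient of the level $\lambda$ in $X_\pm$ is
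\[
\bigl(\mu^{-1}(\lambda)\times\{|w|^2=2m\}\bigr)/(S^1\times S^1)
=\mu^{-1}(\lambda)/S^1 .
\]
Apply Lemma \ref{FREE} to $X\times\CO$. A germ of weight $\lambda$ along an
orbit in this level becomes a holomorphic germ $s(x,w)$ along an
$S^1\times S^1$-orbit, of weight $\lambda$ in $x$ and invariant under the
diagonal action. Given the first condition, the second says that
$s(x,tw)=t^ms(x,w)$ for $t\in S^1$. By Laurent expansion in $w$ (Taylor
expansion if $m=0$), such germs are exactly the products $s_0(x)w^m$, with
$s_0$ a germ of weight $\lambda$ on $X$. So the two sheaves are isomorphic.

\smallskip\noindent
3. Combine the case $\lambda=0$ of part 2 with Corollary \ref{HIGHER}.
\end{proof}

\begin{cor}\label{SEQ}
For all $k\ge0$ and $\lambda\in\mathbb Z$ there is an exact sequence
\begin{multline*}
0\to H^k(X,\OO(L))_\lambda\to
H^k(X_+,\OO(L_+))_\lambda\oplus H^k(X_-,\OO(L_-))_\lambda\\
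\to H^k(X_0,\OO(L_0))_\lambda\to0,
\end{multline*}
where $S^1$ acts trivially on $H^k(X_0,\OO(L_0))$.
\end{cor}

\begin{proof}
For $\lambda\ne0$ this restates parts 1 and 2 of Theorem \ref{CUTS}. For
$\lambda=0$ all four groups are identified with one another, and we take the
diagonal map followed by the difference.
\end{proof}

\begin{rmk}
1. Theorem \ref{CUTS} contains \cite[Theorem 3.1]{Wu}. There $\mu$ is bounded
above, and the weight spaces for $X_-$ are determined under the additional
hypothesis that the action is free on sufficiently negative levels. That this
hypothesis is unnecessary was expected in \cite[Remark 3.2]{Wu}.

\noindent
2. Summing Corollary \ref{SEQ} over $\lambda$ gives the sequence of
\cite[Corollary 3.5]{Wu}, which is likewise established one weight at a time
and which settled a conjecture of Wu and Zhang \cite[Remark 4.11]{WZ}.
\end{rmk}

\end{document}
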